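\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}

\begin{document}
\title[Curvature, homotopy growth and a determinant]{Curvature, homotopy growth and a complex determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Paternain and Petean which bounds the growth of the rational homotopy groups of a closed simply connected $n$-manifold with Ricci curvature $\geq 1$ and sectional curvature $\leq k$. The proof uses no entropy theory. It combines the Berger--Bott count of geodesics with one differentiation of $\det(A'+iA)$, where $A$ is a matrix of Jacobi fields. The same computation proves their bound for the entropy of the geodesic flow, and shows that their bound for homotopy growth can be divided by $n-1$.
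\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{n},g)$, $n\geq 2$, be a smooth closed connected Riemannian manifold with Ricci curvature $r$ and sectional curvature $K$. The motivating case is a simply connected Einstein manifold with $K\geq 0$. Such a manifold cannot be flat, so its Einstein constant is positive, and after scaling we have $r=g$ and $K\leq 1$.

In dimension four the topology of these Einstein manifolds was restricted by N. Hitchin \cite{H} and by M.J. Gursky and C. LeBrun \cite{GL}, and a classification has recently been announced \cite{O}. In every dimension, M. Gromov \cite{G} bounded the Betti numbers using only $K\geq 0$. G.P. Paternain and J. Petean \cite{PP} found an explicit restriction on the homotopy groups, and our purpose is to prove it more simply. Write $R$ for the radius of convergence of
\[\sum_{j\geq 2}\dim(\pi_{j}(M)\otimes\Q)\,t^{j}.\]

\medskip
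\noindent{\bf Theorem A} (Paternain--Petean). {\it If $M$ is simply connected, $r\geq g$ and $K\leq k$, then
\[-\log R\leq \frac{\pi\sqrt{n-1}}{2}\left((n-1)\sqrt{k}-\frac{1}{\sqrt{k}}\right).\]
For a simply connected Einstein manifold with $K\geq 0$ one may take $k=1$, so that $-\log R\leq \pi\sqrt{n-1}\,(n-2)/2$.}
\medskip

The statement extends to finite fundamental groups, since passing to the universal cover does not change $R$. A short supplement to our proof gives a better constant, which appears to be new.

\medskip
\noindent{\bf Theorem A$'$.} {\it If $M$ is simply connected, $r\geq g$ and $K\leq k$, then
\[-\log R\leq \frac{\pi}{2\sqrt{n-1}}\left((n-1)\sqrt{k}-\frac{1}{\sqrt{k}}\right).\]}
\medskip

The Betti number estimates in \cite{PP} are topological consequences of the bound for $R$, so they improve with it. We give two examples. Recall that $M$ is {\it formal} if its minimal model admits a quasi-isomorphism to $(H^{*}(M,\Q),0)$.

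\medskip
\noindent{\bf Corollary 1.} {\it If $M$ is simply connected and formal, $r\geq g$ and $K\leq 1$, then
\[\dim H_{*}(M,\Q)\leq\left[1+\exp\left(\frac{\pi(n-2)}{2\sqrt{n-1}}\right)\right]^{n}.\]}

\medskip
\noindent{\bf Corollary 2.} {\it If $M^{4}$ is simply connected, $r\geq g$ and $K\leq 1$, then $b_{2}(M)\leq 6$.}
\medskip

For comparison, Theorem A gives $b_{2}\leq 230$, and \cite{GL} gives $b_{2}\leq 7$ for Einstein metrics with $K\geq 0$.

Like \cite{PP}, we start from the method of M. Berger and R. Bott \cite{BB}, later developed by N. Grossman (see the account in \cite{PP}): the homology of the loop space forces many geodesics to exist, and positive Ricci curvature limits their lengths. The difficulty is to bound the number of these geodesics from above. Paternain and Petean pass to the topological entropy $h_{top}(g)$ of the geodesic flow by Yomdin's theorem. They then use Przytycki's inequality and a short-time expansion of the polar decomposition of the linearized flow to obtain the following estimate.

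\medskip
\noindent{\bf Theorem B} (Paternain--Petean). {\it If $K\leq k$ with $k>0$, and $SM$ denotes the unit tangent bundle, then
\[h_{top}(g)\leq\frac{n-1}{2}\sqrt{k}-\frac{\min_{v\in SM}r(v)}{2\sqrt{k}}.\]}
\medskip

In Section 2 we replace this whole passage through dynamics by a pointwise bound for the Jacobian of the exponential map, valid beyond conjugate points. That Jacobian is $|\det A|$ for a matrix $A$ of Jacobi fields. It is dominated by $|\det(A'+iA)|$, which never vanishes and whose growth can be read off from Liouville's formula. Thus Theorem A needs neither Yomdin's theorem, nor Przytycki's inequality, nor Theorem B. We also do without Babenko's theorem, used in \cite{PP}, which identifies $R$ with the radius of convergence of the Poincar\'e series of the loop space. In Section 3 we recover Theorem B from the same lemma and the definition of entropy.

We end by recording what is borrowed. The passage from $A$ to $A'+iA$ is the matrix Pr\"ufer transformation of oscillation theory \cite{Bar,Re}, and the relation between its phase and conjugate points, which we use for Theorem A$'$, is classical \cite{Ar,Bo,SU}. Treating growth and rotation as the two parts of one complex quantity is familiar from spectral theory \cite{JM}. Dominating the Jacobian by a volume in phase space is the easy half of Ma\~n\'e's formula \cite{Ma}. The rate in Lemma \ref{main} is the one that Paternain and Petean found for such volumes. What we add is its derivation from formula (\ref{liouville}), the direct application to the count, and the sharper constant.

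\section{Proof of Theorems A and A$'$ and Corollaries 1 and 2}

Put $m=n-1$. In this section we replace $g$ by $kg$, so that
\[K\leq 1,\qquad r\geq\rho\,g,\qquad \rho=1/k.\]

\subsection{Proof of Theorem A}

We begin with a lemma on ordinary differential equations, in which $\rho$ may be any real number. A star denotes the conjugate transpose.

\begin{Lemma}\label{main}
Let $Q(t)$ be a continuous family of real symmetric $m\times m$ matrices with $Q\leq I$ and $\tr Q\geq\rho$. Let $A$ be a real $m\times m$ solution of $A''+QA=0$, put $Z=A'+iA$, and suppose that $Z(0)$ is unitary. Then for $t\geq 0$,
\[|\det A|\leq\det(A^{*}A+A'^{*}A')^{1/2}=|\det Z|\leq e^{(m-\rho)t/2}.\]
\end{Lemma}

\begin{proof}
The imaginary part of $Z^{*}Z$ is the Wronskian $A'^{*}A-A^{*}A'$, which is constant and vanishes at $t=0$. Hence
\[Z^{*}Z=A^{*}A+A'^{*}A'=\bar Z^{*}\bar Z.\]
This gives the first two relations. This matrix is positive definite, because a non-zero solution cannot vanish together with its derivative. So $Z$ is invertible and $U=\bar ZZ^{-1}$ is unitary. Now
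\[Z'=iA'-QA=\tfrac{i}{2}(I+Q)Z+\tfrac{i}{2}(I-Q)\bar Z,\]
and Liouville's formula $(\log\det Z)'=\tr(Z'Z^{-1})$ becomes
\begin{equation}\label{liouville}
(\log\det Z)'=\tfrac{i}{2}(m+\tr Q)+\tfrac{i}{2}\tr\big((I-Q)U\big).
\end{equation}
The first term is purely imaginary. The second has modulus at most $\frac12(m-\tr Q)$, as one sees by taking the trace in an orthonormal eigenbasis of $I-Q\geq 0$. Therefore $(\log|\det Z|)'\leq(m-\rho)/2$.
\end{proof}

Let $\Omega M$ be the based loop space and $\beta_{q}=\dim H_{q}(\Omega M,\Q)$. We use two textbook facts.

\begin{itemize}
\item[(a)] (Cartan--Serre \cite[Appendix]{MM}.) The rational Hurewicz map of $\Omega M$ is injective. Hence $\dim(\pi_{q+1}(M)\otimes\Q)\leq\beta_{q}$.
\item[(b)] (Morse \cite[Theorem 17.3]{Mil}.) If $y$ is a regular value of $\exp_{x}$, then $\Omega M$ has the homotopy type of a CW complex with one $q$-cell for each geodesic of index $q$ from $x$ to $y$. Hence there are at least $\beta_{q}$ such geodesics.
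\end{itemize}

Myers' argument shows that a geodesic of index $q$ has length at most
\[L_{q}=(q+1)\pi\sqrt{m/\rho}.\]
Indeed, a longer one splits into $q+1$ arcs of length $\ell>\pi\sqrt{m/\rho}$. On each arc take a parallel orthonormal normal frame $E_{1},\dots,E_{m}$. The values of the index form on the fields $\sin(\pi t/\ell)E_{j}$ add up to at most $\frac{\ell}{2}(m\pi^{2}/\ell^{2}-\rho)<0$. So each arc supports a negative direction, and the index is at least $q+1$.

Fix $x\in M$ and let $S_{x}$ be the unit sphere of $T_{x}M$. In a parallel orthonormal normal frame along the geodesic with initial vector $v\in S_{x}$, the Jacobi equation reads $J''+QJ=0$ with $Q\leq I$ and $\tr Q\geq\rho$. The Jacobian of $(v,t)\mapsto\exp_{x}(tv)$ is $|\det A_{v}(t)|$, where $A_{v}$ is the matrix solution with $A_{v}(0)=0$ and $A_{v}'(0)=I$. By (b) and Sard's theorem, almost every $y\in M$ has at least $\beta_{q}$ preimages in $S_{x}\times[0,L_{q}]$. The area formula and Lemma \ref{main} give
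\begin{equation}\label{count}
\beta_{q}\Vol(M)\leq\int_{S_{x}}\int_{0}^{L_{q}}|\det A_{v}(t)|\,dt\,dv
\leq\Vol(S_{x})\,L_{q}\,e^{(m-\rho)L_{q}/2}.
\end{equation}
By (a) and the root test,
\[-\log R\leq\limsup_{q\to\infty}\frac{\log\beta_{q}}{q}
\leq\frac{m-\rho}{2}\,\pi\sqrt{\frac{m}{\rho}}
=\frac{\pi\sqrt{m}}{2}\left(m\sqrt{k}-\frac{1}{\sqrt{k}}\right).\]
This proves Theorem A.\qed

\subsection{Proof of Theorem A$'$}

So far we have used only the real part of (\ref{liouville}). Its imaginary part can replace Myers' argument. Take $A=A_{v}$ and write $\log\det Z=u+i\varphi$, with $u(0)=\varphi(0)=0$. By (\ref{liouville}) and the bound following it, $u'+i\varphi'$ lies in the disc with diameter $[i\tr Q,im]$, and hence in the disc with diameter $[i\rho,im]$. The latter has radius $(m-\rho)/2$, and its tangents from the origin have length $\sqrt{m\rho}$. Thus $\varphi'\geq\rho$ and $u'\leq c\,\varphi'$, where $c=(m-\rho)/(2\sqrt{m\rho})$. Integrating,
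\begin{equation}\label{cone}
t\leq\varphi(t)/\rho,\qquad |\det A_{v}(t)|\leq e^{c\,\varphi(t)}.
\end{equation}

We claim that if the geodesic has index $q$ on $[0,t]$, then
\begin{equation}\label{phase}
\varphi(t)\leq\pi(q+m).
\end{equation}
The eigenvalues of a continuous path of matrices can be labelled continuously \cite[Chapter II, \S5.2]{K}. So we may write those of $U(s)$ as $e^{-2i\varphi_{j}(s)}$, with $\varphi_{j}$ real and continuous and $\varphi_{j}(0)=0$. Since $\det U=e^{-2i\varphi}$, we have $\sum_{j}\varphi_{j}=\varphi$. Since $2iA=(I-U)Z$, the dimension of $\ker A(s)$ is the number of $j$ with $\varphi_{j}(s)\in\pi\mathbb Z$. By the intermediate value theorem, $\varphi_{j}$ meets $\pi\mathbb Z$ at least $\varphi_{j}(t)/\pi-1$ times in $(0,t)$. The Morse index theorem \cite[Theorem 15.1]{Mil} says that $q=\sum_{0<s<t}\dim\ker A(s)$, and (\ref{phase}) follows.

We may therefore integrate in (\ref{count}) over the set of $(v,t)$ that satisfy (\ref{phase}). By (\ref{cone}),
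\[\beta_{q}\Vol(M)\leq\Vol(S_{x})\,\frac{\pi(q+m)}{\rho}\,e^{c\pi(q+m)}.\]
Hence $-\log R\leq\pi c$, which is the stated bound because $\rho=1/k$.\qed

\subsection{Proof of Corollaries 1 and 2}

These deductions are those of \cite{PP}, with the new constant. If $\pi_{*}(M)\otimes\Q$ is finite dimensional, then $\dim H_{*}(M,\Q)\leq 2^{n}$ \cite{Ha}. If it is infinite dimensional and $M$ is formal, then every root of the Poincar\'e polynomial $P_{M}$ has modulus at least $R$, by a theorem of Y. F\'elix and J.C. Thomas \cite{FT}. By Poincar\'e duality $P_{M}$ is monic of degree $n$ and its set of roots is invariant under $z\mapsto 1/z$. Hence $P_{M}(1)\leq(1+1/R)^{n}$, and Corollary 1 follows from Theorem A$'$.

A closed simply connected four-manifold with $b_{2}\geq 3$ satisfies $1/R\geq\frac12\big(b_{2}+\sqrt{b_{2}^{2}-4}\big)$ \cite{Ba}. For $b_{2}\geq 7$ the right side exceeds $6.8$, whereas Theorem A$'$ gives $1/R\leq e^{\pi/\sqrt3}<6.2$. This proves Corollary 2.\qed

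\section{Proof of Theorem B}

Since $h_{top}(g)=\sqrt{k}\,h_{top}(kg)$, we may assume that $k=1$. With $m=n-1$ and $\rho=\min_{SM}r$, we must show that $h_{top}(g)\leq(m-\rho)/2$.

For a linear map $F$ between Euclidean spaces, with singular values $\sigma_{j}$, put $\ex(F)=\prod_{j}\max(1,\sigma_{j})$. The next lemma is the standard covering argument behind Ruelle's inequality \cite{Ru}. We include its proof.

\begin{Lemma}\label{cover}
Let $f$ be a $C^{1}$ map of a closed Riemannian $d$-manifold $X$ to itself, with $\ex(d_{\theta}f)\leq E$ for all $\theta\in X$. Then $h_{top}(f)\leq\log N$, where $N=(9\sqrt d)^{d}E$.
\end{Lemma}

\begin{proof}
For all small $\varepsilon$, uniformly in $\theta$, the map $\exp_{f(\theta)}^{-1}\circ f\circ\exp_{\theta}$ differs from $d_{\theta}f$ by at most $\varepsilon$ on the closed $\varepsilon$-ball. So it sends that ball into a box with edges $4\varepsilon\max(1,\sigma_{j})$, on which $\exp_{f(\theta)}$ is $2$-Lipschitz. Cutting the $j$-th edge into $\lceil 8\sqrt d\max(1,\sigma_{j})\rceil$ equal parts gives at most $N$ boxes of diameter at most $\varepsilon/2$. Thus the image of each closed $\varepsilon$-ball can be covered by at most $N$ closed $\varepsilon$-balls.

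Starting from a cover of $X$ by $N_{0}$ such balls and iterating, we cover $X$ by at most $N_{0}N^{l}$ sets $B_{0}\cap f^{-1}B_{1}\cap\dots\cap f^{-l}B_{l}$, where each $B_{j}$ is an $\varepsilon$-ball. Two points of such a set stay within distance $2\varepsilon$ up to time $l$. The lemma follows from the definition of entropy.
\end{proof}

Let $\Phi_{t}$ be the geodesic flow, give $SM$ the Sasaki metric, and fix $\theta\in SM$ and $T>0$. The map $d_{\theta}\Phi_{T}$ is the orthogonal sum of an isometry in the flow direction and a map which, in a parallel frame, is the real linear map
\[F:\C^{m}\to\C^{m},\qquad J'(0)+iJ(0)\mapsto J'(T)+iJ(T).\]
Here $J$ runs over the normal Jacobi fields along the geodesic of $\theta$.

Constancy of the Wronskian means that $F$ is symplectic. Hence so is the positive symmetric map $G=F^{\top}F$, where $\top$ is the real transpose; that is, $G\,i\,G=i$. Thus $Gw=\lambda w$ implies $G(iw)=\lambda^{-1}iw$. Splitting off one complex line at a time, we find a unitary basis $w_{1},\dots,w_{m}$ of $\C^{m}$ with $Gw_{j}=\lambda_{j}w_{j}$ and $\lambda_{j}\geq 1$. The singular values of $F$ are the numbers $\lambda_{j}^{\pm1/2}$.

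Apply Lemma \ref{main} to the solution for which $Z(0)$ has columns $w_{j}$. At time $T$, the matrix $A^{*}A+A'^{*}A'$ is the real Gram matrix of the vectors $Fw_{j}$, namely $\operatorname{diag}(\lambda_{1},\dots,\lambda_{m})$. Hence
\[\ex(d_{\theta}\Phi_{T})=(\lambda_{1}\cdots\lambda_{m})^{1/2}\leq e^{(m-\rho)T/2}.\]
Lemma \ref{cover}, with $d=2n-1$, now gives
\[T\,h_{top}(g)=h_{top}(\Phi_{T})\leq d\log(9\sqrt d)+\frac{m-\rho}{2}\,T.\]
Dividing by $T$ and letting $T\to\infty$ proves Theorem B.\qed

\end{document}
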